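\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\widetilde P}
\newcommand{\AG}{\textnormal{\textsc{Anchor-Greedy}}}
\title{\textbf{Online Metric Matching with Unknown Markovian Arrivals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online metric matching when the $n$ requests are generated by a stationary hidden Markov chain about which the algorithm knows nothing. For lazy chains whose mixing time $\tau$ is at most a fixed power $n^c$, we prove that the optimal competitive ratio on general metrics is $\Theta(\log\log\tau)$. The upper bound is attained by a deterministic algorithm that uses no samples and has no parameters. The lower bound holds even for randomized algorithms that know the chain and observe its state. For reversible chains, the same algorithm is $O(\log\log\min\{n,\tau\})$-competitive with no assumption on mixing, and no algorithm is constant-competitive. In both cases our algorithm is $O(1)$-competitive on tree metrics. The recently established constant ratio for unknown i.i.d.\ arrivals is the case $\tau=1$.
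\end{abstract}

\section{Introduction}
An instance of online metric matching consists of $n$ servers at known points of a metric space and $n$ requests that are revealed one at a time. Every request takes a free server on arrival, keeps it, and pays the distance to it. The total payment is compared with the cost of the best perfect matching in hindsight.

For adversarial requests, the best published ratio on general metrics is $O(\log^2n)$ \cite{BBGN14}. A random arrival order still forces a ratio of $\Omega(\log n)$ \cite{Rag16}. Independent and identically distributed requests are much easier. For a known distribution, \cite{GGPW19} obtained the ratio $O((\log\log\log n)^2)$, and \cite{Har26} removed the need to know the distribution. Three recent papers improve both bounds to $O(1)$ \cite{FMV26,FK26,BGJ26}.

These analyses rest on an exact symmetry: the free servers form a uniformly random subset at every step. The symmetry is lost as soon as the current request carries information about the next one, as happens when demand drifts or comes in bursts. This leaves a basic question. Does the advantage of stochastic arrivals depend on independence, and how quickly does it deteriorate as the requests become correlated?

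We study this question in the \emph{Markovian model}. A stationary Markov chain $(Z_t)$ runs on a finite set, with transition matrix $P$ and stationary distribution $\pi>0$. Each state $z$ has its own distribution $D_z$ on the metric space. Given the trajectory, the requests are independent and $r_t\sim D_{Z_t}$. The algorithm sees only the requests. The \emph{mixing time} $\tau$ is the least $t\ge1$ such that
\[
P^t(z,z')\ge\pi(z')/4\qquad\text{for all }z,z',
\]
with $\tau=\infty$ if there is no such $t$. For reversible chains, $\tau$ is at most twice the total variation mixing time \cite{LP17}. The chain is \emph{lazy} if $P(z,z)\ge1/2$ for every $z$. For example, a Markov-modulated Poisson process observed at its arrival times is lazy if, in each state, requests arrive at least as fast as the state changes.

\subsection{Our results}
Write $\ALG$ for the online cost and $\OPT$ for the offline optimum.

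\begin{theorem}\label{thm:main}
There is a deterministic online algorithm, given only the metric and the servers, with the following guarantees in the Markovian model on every metric space.
\begin{enumerate}
\item[(a)] If the chain is lazy and $n\ge(2\tau)^{66}$, then $\E[\ALG]\le O(\log\log\tau)\,\E[\OPT]$.
\item[(b)] If the chain is reversible, then $\E[\ALG]\le O(\log\log\min\{n,\tau\})\,\E[\OPT]$.
\end{enumerate}
\end{theorem}

The constants do not depend on the number of states, and we have not optimized the exponent $66$. Part (b) allows $\tau=\infty$. It covers, for instance, requests placed by a stationary random walk on any unknown undirected graph, which need not be related to the metric. With one state, it gives a constant ratio for unknown i.i.d.\ arrivals. On trees the ratio is constant in both parts; see Corollary~\ref{cor:trees}.

\begin{theorem}\label{thm:lower}
For all sufficiently large $\tau$ and all $n\ge\tau$, there is an instance with a lazy chain of mixing time at most $\tau$ on which every randomized online algorithm has ratio $\Omega(\log\log\tau)$. There is also an instance with a lazy reversible chain of mixing time at most $\tau$ on which the ratio is $\Omega(\log\log\log\tau)$. Both statements hold even if the algorithm knows the instance and observes $Z_t$ at time $t$.
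\end{theorem}

Part (a) is therefore tight throughout its range. In particular, knowing the chain saves at most a constant factor in the worst case, which extends the conclusion of \cite{Har26,FMV26} beyond i.i.d.\ arrivals. For reversible chains, our bounds place the optimal ratio strictly between those of the i.i.d.\ and random-order models, but they do not determine it. Table~\ref{tab:models} collects the results. We make no claim about running time.

\begin{table}[ht]
\centering\small
\caption{Optimal competitive ratios by arrival model.}\label{tab:models}
\begin{tabular}{@{}lccl@{}}
\toprule
Arrival model&General metrics&Trees&Source\\
\midrule
Unknown i.i.d.&$\Theta(1)$&$\Theta(1)$&\cite{Har26,FMV26,FK26,BGJ26}\\
Lazy chain, $n\ge(2\tau)^{66}$&$\Theta(\log\log\tau)$&$\Theta(1)$&this paper\\
Any reversible chain&$\Omega(\log\log\log n)$, $O(\log\log n)$&$\Theta(1)$&this paper\\
Random order&$\Theta(\log n)$&$\Theta(\log n)$&\cite{Rag16}\\
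\bottomrule
\end{tabular}
\end{table}

\subsection{Algorithm overview}
Let $\nu$ be the distribution of a uniformly chosen server. The \emph{discrepancy} of a time interval is the cost of transporting its requests to the multiple of $\nu$ with the same mass. Our algorithm works in phases of geometrically decreasing length. Before each phase, it gives the free servers virtual positions that approximate $\nu$, with at least three servers at each position. It then matches greedily. On every request sequence, its cost is at most a constant times the sum of the discrepancies of the phases.

The main work is to bound the expected discrepancy $h(k)$ of $k$ consecutive requests. We prove
\[
h(k)\le O(1)\cdot\min\bigl\{1,\ (k/n)^{1/6}\log(2\min\{n,\tau\})\bigr\}\cdot h(n)
\]
for even $k$, and summing over powers of two gives the double logarithm. For a chain that mixes, we cut the trajectory into independent blocks. Fine spatial scales are handled by a truncated tree embedding, and coarse scales by smoothing the transport norm. For a reversible chain that does not mix, we instead compare several trajectories branching from one state.

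The lower bound uses a product space with the maximum metric. Each burst of requests distorts its own coordinates. An offline matching repairs all these distortions in parallel, while an online algorithm pays for them one at a time.

\subsection{Related work}
\paragraph{Adversarial arrivals.}
The optimal deterministic ratio is $2n-1$ \cite{KP93,KMV94}. Tree embeddings \cite{FRT04} underlie the randomized bounds of \cite{MNP06,BBGN14}. We know of no earlier guarantee for Markovian requests on general metrics that improves on these worst-case bounds. Our lower bound sums contributions over many scales, as does the bound for the line in \cite{PS21}.

\paragraph{Independent arrivals.}
The closest work is \cite{Har26,FMV26,FK26,BGJ26}. In \cite{Har26}, the cost is reduced to a sum of expected transport costs over sample sizes. The other three papers show that these costs grow fast enough with the sample size. Our Lemma~\ref{lem:iid} is a version of the estimates in \cite{FMV26,FK26} and uses their idea of clustering the servers. Smooth independent requests with different distributions are treated in \cite{LVY26}.

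\paragraph{Correlated inputs in other online problems.}
Markovian requests have been studied for paging \cite{KPR00} and metrical task systems \cite{CT26}, where the benchmark is the best online policy. Covering and allocation problems with inputs from Markov random fields are studied in \cite{GGPS25}.

\section{Preliminaries}
\subsection{The model and benchmark}
The metric space is $(X,d)$. Server $j\in[n]$ is at $s_j$, and locations may repeat. We identify multisets with counting measures, so that the servers form the measure $S=\sum_j\delta_{s_j}=n\nu$. Competitive ratios are ratios of expectations, and we assume $\E[\OPT]<\infty$. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$. Logarithms are to base two, and iterated logarithms are taken to be at least one.

\subsection{Transport costs}
For a signed measure $\xi$ of total mass zero, let $\|\xi\|$ be the least cost of transporting $\xi^+$ to $\xi^-$. This is a norm, equal to the maximum of $\int\varphi\,d\xi$ over $1$-Lipschitz functions $\varphi$. For multisets $A,B$ of equal size, $\|A-B\|$ is the cost of a cheapest perfect matching. Define
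\[
\Delta(I)=\Bigl\|\sum_{t\in I}(\delta_{r_t}-\nu)\Bigr\|,\qquad\text{so that}\qquad\OPT=\Delta([n]).
\]
A measure on server labels is viewed as a measure on $X$ through $j\mapsto s_j$. On a tree metric,
\begin{equation}\label{eq:tree}
\|\xi\|=\sum_e\operatorname{length}(e)\,|\xi(A_e)|,
\end{equation}
where $A_e$ is the set of labels on one side of edge $e$.

\paragraph{Reduction to uniform labels.}
The following coupling, in the spirit of \cite[Lemma~2.1]{GGPW19}, is used only in the analysis. Pick a uniformly random request together with the label of its server in an optimal matching. The request has the common law of the $r_t$, the label is uniform on $[n]$, and their expected distance is $\E[\OPT]/n$. Given $r_t$, draw a label $J_t$ from the conditional law of this pair, independently for each $t$.

Given the hidden trajectory, the $J_t$ are independent, and the law $\mu_{Z_t}$ of $J_t$ depends only on $Z_t$. Hence $Y_t=(Z_t,J_t)$ is a stationary chain with transition matrix $\tP((z,j),(z',j'))=P(z,z')\mu_{z'}(j')$. Let $\widetilde\pi$ be its stationary law, and discard states of probability zero. This chain is reversible if $P$ is, and $\tP^\tau(y,\cdot)\ge\widetilde\pi/4$ when $\tau<\infty$. Put
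\[
f(z,j)=\delta_{s_j}-\nu,\qquad h(k)=\E\Bigl\|\sum_{t=1}^kf(Y_t)\Bigr\|.
\]
Then $\E f(Y_0)=0$. For every interval $I$, the triangle inequality gives
\begin{equation}\label{eq:reduce}
\E[\Delta(I)]\le h(|I|)+\frac{|I|}{n}\E[\OPT],\qquad h(n)\le2\E[\OPT].
\end{equation}

\paragraph{Random signs.}
Throughout, $\eps_1,\eps_2,\dots$ are independent uniform signs. For a random vector $W$ with independent copies $W_1,W_2,\dots$, define
\[
\rho_N(W)=\E\Bigl\|\sum_{i=1}^N\eps_iW_i\Bigr\|,\qquad\sigma(N)=\rho_N(f(Y_0)).
\]
Thus $\sigma$ measures the discrepancy of independent requests from $\nu$. We use the following standard consequences of Jensen's inequality.
\begin{itemize}
\item $\rho_N(W)$ is a seminorm in $W$, and is nondecreasing and subadditive in $N$.
\item $\rho_N(W)$ does not increase if $W$ is multiplied by an indicator or replaced by a conditional expectation.
\item If $\E W=0$, then $\E\|\sum_{i\le N}W_i\|$ lies between $\rho_N(W)/2$ and $2\rho_N(W)$.
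\end{itemize}

\section{The Anchor-Greedy algorithm}
\subsection{Definition of \AG}
For $n\le3$ we use the greedy algorithm, which is $(2^n-1)$-competitive \cite{KP93}. Suppose that $n\ge4$. For each $k$, fix a multiset $Q_k$ of $k$ server locations, with repetitions allowed, that minimizes $q_k=\|Q_k-k\nu\|$.

Let $K_1>\dots>K_p=4$ be the numbers of the form $2^i$ or $3\cdot2^i$ in $[4,n]$. Put $K_0=n$ and $K_{p+1}=0$. Phase $j\in\{0,\dots,p\}$ starts when $K_j$ servers are free. It is a time interval $I_j$ of length $k_j=K_j-K_{j+1}$. We have $k_0\le n/3$ and $k_p=4$, and $K_j/k_j\in\{3,4\}$ for $1\le j<p$. The lengths $k_1,\dots,k_p$ are even powers $2,4,8,\dots$ of two, and each occurs at most three times.

For $j\ge1$, let $V_j=(K_j/k_j)\,Q_{k_j}$. To define $V_0$, match the multiset $3Q_{k_0}$ into $S$ at minimum cost, and replace each matched server location by its partner. Transporting $3Q_{k_0}$ to $3k_0\nu\le S$ is a fractional matching, so $\|V_0-S\|\le3q_{k_0}$ by integrality. Therefore
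\begin{equation}\label{eq:anchors}
\|V_j-K_j\nu\|\le4q_{k_j}\quad(0\le j\le p),\qquad V_j\ge3Q_{k_j}\quad(0\le j<p).
\end{equation}

\begin{algorithm}[ht]
\caption{\AG}
\begin{algorithmic}[1]
\State Set the virtual position of each server to its location.
\For{$j=0,\dots,p$}
\State Move the free servers' virtual positions onto $V_j$ along a cheapest perfect matching.
\For{$t\in I_j$}
\State Give $r_t$ a free server whose virtual position is nearest to $r_t$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{A bound for every request sequence}
Virtual reassignment is a familiar device in online matching. The next lemma is due to \cite{CFF16}; see also \cite{AAP23}. We include a short proof that allows additional servers.

\begin{lemma}\label{lem:greedy}
Let $R$ and $Q$ be multisets of size $k\ge1$. If the requests $R$ are matched greedily, in any order, to servers $V\ge3Q$, then the cost is at most $3\|R-Q\|$.
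\end{lemma}
\begin{proof}
Let $\varphi(x)$ be the distance from $x$ to the servers that are never used. Request $r$ pays at most $\varphi(r)$. Assign three copies in $V$ to each element $x$ of $Q$. If one copy stays free, then $\varphi(x)=0$. Otherwise, each of the three requests $r$ that took a copy satisfies $\varphi(x)\le d(x,r)+\varphi(r)\le2\varphi(r)$. Hence $\sum_{x\in Q}\varphi(x)\le\frac23\sum_{r\in R}\varphi(r)$. Since $\varphi$ is $1$-Lipschitz,
\[
\sum_{r\in R}\varphi(r)\le\|R-Q\|+\frac23\sum_{r\in R}\varphi(r).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:pathwise}
On every request sequence, \AG\ satisfies $\ALG\lesssim\OPT+\sum_{j=1}^p\Delta(I_j)$.
\end{theorem}
\begin{proof}
Let $R_j$ be the requests of phase $j$, and write $\Delta_j=\Delta(I_j)$. Moving each of these requests to a nearest server location costs at most $\Delta_j$. Thus $q_{k_j}\le2\Delta_j$ and $\|R_j-Q_{k_j}\|\le3\Delta_j$.

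Let $G_j$ be the cost of phase $j$ measured at the virtual positions. Lemma~\ref{lem:greedy} gives $G_j\le9\Delta_j$ for $j<p$, and the greedy bound for four servers gives $G_p\le45\Delta_p$. The positions used in phase $j$ are within $G_j+\Delta_j$ of $k_j\nu$ in transport norm. By \eqref{eq:anchors}, the next move of the virtual positions costs at most
\[
4q_{k_j}+G_j+\Delta_j+4q_{k_{j+1}}\lesssim\Delta_j+\Delta_{j+1}.
\]
The initial move costs at most $6\Delta_0$. The distance between a server and its virtual position is at most the total length of its moves, so $\ALG\lesssim\sum_{j\ge0}\Delta_j$. Finally, $\Delta_0\le\OPT+\sum_{j\ge1}\Delta_j$.
\end{proof}

\section{Comparing transport costs of independent samples}
\subsection{Single requests}
\begin{lemma}[A version of estimates in \cite{FMV26,FK26}]\label{lem:iid}
For $1\le k\le N$, we have $\sigma(k)\le5(k/N)^{1/3}\sigma(N)$.
\end{lemma}
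\begin{proof}
Let $K=\lceil k^{2/3}N^{1/3}\rceil$, so that $k\le K\le N$. Draw $x_1,\dots,x_K$ independently from $\nu$. An optimal plan from $\sum_c\delta_{x_c}$ to $K\nu$ sends $x_c$ to a probability measure $\nu_c$. These measures satisfy $\sum_c\nu_c=K\nu$ and $\E\sum_c\|\delta_{x_c}-\nu_c\|\le2\sigma(K)\le2\sigma(N)$. A uniformly chosen $k$-subset of the $x_c$ is an independent sample of size $k$. Hence
\[
\sigma(k)\le\E\Bigl\|\sum_{c=1}^K\eps_c(\nu_c-\nu)\Bigr\|+\frac{2k}{K}\sigma(N).
\]
Now fix the $\nu_c$. Generate $N$ samples from $\nu$ by choosing uniform indices $c_i\in[K]$ and then sampling from $\nu_{c_i}$. Put $U_c=\sum_{i:c_i=c}\eps_i$. The law of $(U_c)$ is invariant under sign changes of its coordinates. Two applications of Jensen's inequality give
\[
\sigma(N)\ge\E\Bigl\|\sum_cU_c(\nu_c-\nu)\Bigr\|\ge\E|U_1|\cdot\E\Bigl\|\sum_c\eps_c(\nu_c-\nu)\Bigr\|.
\]
We have $\E U_1^2=N/K\ge1$ and $\E U_1^4\le4(N/K)^2$, so H\"older's inequality yields $\E|U_1|\ge\frac12\sqrt{N/K}$. Thus $\sigma(k)\le(2\sqrt{K/N}+2k/K)\sigma(N)$.
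\end{proof}

\subsection{Blocks of requests}
We need a similar estimate for independent blocks whose requests may be correlated in any way. The first tool is the construction of \cite{FRT04}, stopped when it reaches one of $m$ random centers.

\begin{lemma}\label{lem:embed}
Let $1\le m\le n$, let $\omega_1,\omega_2,\dots$ be independent uniform labels, and put $C=\{\omega_1,\dots,\omega_m\}$. There are a random map $\psi:[n]\to C$ and a random linear map $\Phi$ into $\ell_1$ such that every $\xi$ on $[n]$ of total mass zero satisfies
\[
\|\xi-\psi\xi\|\le\|\Phi\xi\|_1,\qquad\E\|\Phi\xi\|_1\lesssim\log(2n/m)\,\|\xi\|.
\]
Here $\psi\xi$ is the image measure, which vanishes if $m=1$. Each coordinate of $\Phi$ has the form $\xi\mapsto a\,\xi(A)$ with $a\ge0$ and $A\subseteq[n]$.
\end{lemma}
\begin{proof}
Put $b_i=2^{i+U}$ for $i\in\mathbb Z$, where $U$ is uniform on $[0,1)$. For a label $x$, let $c_i(x)=*$ if $d(x,C)\le b_i$. Otherwise, let $c_i(x)$ be the first term of $\omega_1,\omega_2,\dots$ within distance $b_i$ of $x$. Write $\bar a$ for a nearest element of $C$ to a label $a$. Set $\psi(x)=\overline{c_i(x)}$ for the largest $i$ with $c_i(x)\ne*$, or $\psi(x)=\bar x$ if $d(x,C)=0$. For each $i$ with $c_i(x)\ne*$, give $\Phi\delta_x$ the entry $3b_i$ in coordinate $(i,c_i(x),c_{i+1}(x))$. All other entries are zero.

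Associate to a coordinate $(i,a,a')$ that occurs the measure $\delta_a-\delta_{a'}$, reading $a'=*$ as $\bar a$. This measure has norm at most $b_i+b_{i+1}=3b_i$. For each $x$, the associated measures telescope to $\delta_x-\delta_{\psi(x)}$, because $c_i(x)$ is co-located with $x$ for very negative $i$. The first inequality follows by linearity.

For the second inequality, an optimal transport plan reduces the claim to $\xi=\delta_x-\delta_y$. In this case
\[
\|\Phi\xi\|_1\le9\sum_ib_i\ind\{c_i(x)\ne c_i(y)\}.
\]
For any interval $H\subset[0,\infty)$, we have $\E\sum_ib_i\ind\{b_i\in H\}=|H|/\ln2$. If exactly one of $c_i(x),c_i(y)$ is $*$, then $b_i$ lies between $d(x,C)$ and $d(y,C)$. These indices contribute $O(d(x,y))$ in expectation.

Otherwise, list the labels as $a_1,\dots,a_n$ by increasing distance from $\{x,y\}$. If $c_i(x)\ne c_i(y)$, the first term of the sequence in the union of the two balls is some $a_j$ that lies in only one ball. Then $b_i$ is between $d(a_j,x)$ and $d(a_j,y)$. Moreover, $a_1,\dots,a_j$ avoid $C$, and $a_j$ appears first among them. The last event is independent of $U$ and has probability at most $e^{-jm/n}/j$. Summing over $j$ gives $O(\log(2n/m))\,d(x,y)$.
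\end{proof}

The second tool is a Lindeberg replacement argument. It uses the stability of the Laplace density under shifts, as in differential privacy \cite{DMNS06}.

\begin{lemma}\label{lem:laplace}
Let $|\cdot|$ be a seminorm on $\mathbb R^m$, and let $v_1,\dots,v_N\in\mathbb R^m$ satisfy $\|v_i\|_1\le B$. Let $\eta_i$ be independent Bernoulli variables with mean $p>0$. Let $\zeta\in\mathbb R^m$ have independent coordinates with density $e^{-|t|}/2$. Then
\[
\E\Bigl|\sum_i\eta_i\eps_iv_i\Bigr|\le2\sqrt{ep}\ \E\Bigl|\sum_i\eps_iv_i\Bigr|+B\,\E|\zeta|.
\]
\end{lemma}
\begin{proof}
The case $p>1/e$ is immediate. Otherwise, put $a=\lfloor(ep)^{-1/2}\rfloor$ and $F(x)=\E|x+aB\zeta|$. For $v=v_i$, let $D(x)=F(x+v)+F(x-v)-2F(x)$. By convexity, $D$ is the convolution of a nonnegative function with the density of $aB\zeta$. A shift of $\ell_1$-length at most $aB$ changes this density by a factor of at most $e$. Therefore
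\[
F(x+av)+F(x-av)-2F(x)=\sum_{|j|<a}(a-|j|)D(x+jv)\le ea^2D(x).
\]
Since $pea^2\le1$, we obtain $\E F(x+a\eta_i\eps_iv_i)\le\E F(x+\eps_iv_i)$ for every $x$. Replacing the terms one at a time gives $\E F(a\sum\eta_i\eps_iv_i)\le\E F(\sum\eps_iv_i)$. Now use $|x|\le F(x)\le|x|+aB\,\E|\zeta|$ and divide by $a$.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $W+u\nu$ be a random nonnegative measure on $[n]$ of total mass $u$. For $1\le k\le N$ and $1\le m\le n$,
\[
\rho_k(W)\lesssim\sqrt{k/N}\,\log(2n/m)\,\rho_N(W)+\ind\{m>1\}\,u\,(m/n)^{1/3}\sigma(n).
\]
On a tree metric, $\rho_k(W)\lesssim\sqrt{k/N}\,\rho_N(W)$.
\end{proposition}
\begin{proof}
Put $p=k/N$, $\xi=\sum_{i\le N}\eps_iW_i$, and $\xi'=\sum_{i\le N}\eta_i\eps_iW_i$, with $\eta_i$ as above. A binomial variable with integer mean $k$ has median $k$, so $\rho_k(W)\le2\E\|\xi'\|$. For $A\subseteq[n]$, the Cauchy--Schwarz and Khintchine inequalities give
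\[
\E|\xi'(A)|\le\E\Bigl(p\sum_iW_i(A)^2\Bigr)^{1/2}\lesssim\sqrt p\,\E|\xi(A)|.
\]
By \eqref{eq:tree}, this proves the claim for trees. With independent maps $\psi,\Phi$ from Lemma~\ref{lem:embed}, it also gives
\[
\E\|\xi'-\psi\xi'\|\le\E\|\Phi\xi'\|_1\lesssim\sqrt p\,\E\|\Phi\xi\|_1\lesssim\sqrt p\,\log(2n/m)\,\rho_N(W).
\]
This finishes the case $m=1$.

For $m>1$, regard $\psi W_i$ as a vector in $\mathbb R^m$ indexed by $\omega_1,\dots,\omega_m$, using the first occurrence of a repeated label. Its $\ell_1$-norm is at most $2u$. The seminorm $|x|=\|\sum_cx_c(\delta_{\omega_c}-\nu)\|$ agrees with the transport norm on vectors of total mass zero. Applying Lemma~\ref{lem:laplace} conditionally yields
\[
\E\|\psi\xi'\|\lesssim\sqrt p\,\E\bigl[\|\xi\|+\|\Phi\xi\|_1\bigr]+u\,\E|\zeta|.
\]
Write $\zeta_c=\eps_c\int_0^\infty\ind\{|\zeta_c|>t\}\,dt$. The $\omega_c$ are independent and uniform, so Lemma~\ref{lem:iid} and concavity give
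\[
\E|\zeta|\le\int_0^\infty\E\,\sigma\bigl(\#\{c:|\zeta_c|>t\}\bigr)\,dt\le5\sigma(n)\int_0^\infty(me^{-t}/n)^{1/3}\,dt=15(m/n)^{1/3}\sigma(n).\qedhere
\]
\end{proof}

\section{Comparing transport costs along a Markov chain}
Put $\gamma=1$ on tree metrics and $\gamma=\log(2\min\{n,\tau\})$ otherwise. This section proves the following theorem.

\begin{theorem}\label{thm:growth}
Under either hypothesis of Theorem~\ref{thm:main}, every even $k\le n$ satisfies
\begin{equation}\label{eq:growth}
h(k)\lesssim\min\{1,\ \gamma(k/n)^{1/6}\}\,h(n).
\end{equation}
\end{theorem}

\subsection{Chains that mix}
In this subsection, $n\ge(2\tau)^{66}$ and $P$ is lazy or reversible. Let $\Pi$ be the matrix with every row equal to $\widetilde\pi$. Then $\tP^\tau=\frac14\Pi+\frac34\Lambda$ for a stochastic matrix $\Lambda$ that preserves $\widetilde\pi$.

We use the classical splitting construction of Doeblin. To cross a \emph{gap} of $\tau$ steps, toss a coin that declares the gap \emph{fresh} with probability $1/4$. Draw the right endpoint using $\Pi$ if the gap is fresh, and using $\Lambda$ otherwise. Then fill in the interior with the conditional law of the chain given both endpoints. Given the coins of several disjoint gaps, every state outside their interiors still has law $\widetilde\pi$. The fresh gaps cut these states into independent groups.

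Sums along a trajectory will be written in the symmetric form
\[
T_u=\frac12\sum_{t=1}^u\bigl(f(Y_{t-1})+f(Y_t)\bigr).
\]
Let $a_+(y)$ be the mean of $T_\tau$ over a fresh gap that starts at $y$. Let $a_-(y)$ be its mean over a fresh gap that ends at $y$. Subtract constants so that both functions have mean zero under $\widetilde\pi$. For a reversible chain, $a_+=a_-$. Before centering, $a_+(Y_0)=4\E[\ind_{\rm fresh}T_\tau\mid Y_0]$, and similarly for $a_-$. Hence
\begin{equation}\label{eq:boundary}
\rho_N(a_\pm(Y_0))\le8\tau\sigma(N)\qquad\text{for every }N.
\end{equation}

\begin{lemma}\label{lem:regen}
If $u\ge0$ and $N(u+2\tau)\le n-1$, then $W=a_-(Y_0)+T_u+a_+(Y_u)$ satisfies $\rho_N(W)\lesssim h(n)$.
\end{lemma}
\begin{proof}
Along $Y_1,\dots,Y_n$, place $N$ consecutive groups, each made of a gap, a \emph{core} of $u$ steps, and another gap. Call a core \emph{isolated} if both its gaps are fresh. This happens independently with probability $1/16$. Given the coins, the isolated cores are independent stationary trajectories. They are also independent of all other states outside the interiors of their own gaps.

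The conditional mean of $\sum_{t=1}^nf(Y_t)$, given the coins and the isolated cores, is therefore $c+\sum_{i\text{ isolated}}W_i$. Here $c$ depends only on the coins, and the $W_i$ are independent copies of $W$. Since $\E W=0$, Jensen's inequality gives $\E\|c\|\le h(n)$, and so $\E\|\sum_{i\text{ isolated}}\eps_iW_i\|\le4h(n)$. Averaging over the coins inside the norm shows that the left side is at least $\rho_N(W)/16$.
\end{proof}

The next lemma shows that the chain cannot cancel much of the noise of independent sampling. It is the only step of this subsection that uses laziness or reversibility.

\begin{lemma}\label{lem:noise}
We have $\sigma(n)\lesssim\tau^2h(n)$.
\end{lemma}
\begin{proof}
Put $N=\lfloor(n-1)/(4\tau)\rfloor$. For a function $g$ on states, abbreviate $\rho_N(g(Y_0))$ to $\rho(g)$.

If $P$ is reversible, Lemma~\ref{lem:regen} with $u=0$ gives $\rho(a_\pm)\lesssim h(n)$. The case $u=1$ then gives $\rho_N(T_1)\lesssim h(n)$. Conditioning on $Y_0$, we obtain $\rho((I+\tP)f)\lesssim h(n)$.

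If $P$ is lazy, write $P=(I+P')/2$. At each step, a fair coin decides whether the hidden state stays or moves by $P'$. Starting from $(Y_0,Y_1,Y_2)$, exchange the two steps if exactly one of them is a move. In all cases, redraw the middle label. The result $(Y_0,Y_1',Y_2)$ has the same law as the original triple. Applying Lemma~\ref{lem:regen} with $u=2$ to both triples and subtracting gives $\rho_N(f(Y_1)-f(Y_1'))\lesssim h(n)$.

Let $A$ be the event that the first step is a stay. It is independent of $Y_1$, and on $A$ the hidden state of $Y_1'$ is $Z_2$. Thus
\[
\E\bigl[\ind_A(f(Y_1)-f(Y_1'))\mid Y_1\bigr]=\tfrac12(I-\tP)f(Y_1),
\]
which gives $\rho((I-\tP)f)\lesssim h(n)$.

The operators $\tP$ and $\Lambda$ act as conditional expectations, so neither increases $\rho$. On functions of mean zero, $\tP^\tau=\frac34\Lambda$. In either case, the series $f=\sum_{i\ge0}(\mp\tP)^i(I\pm\tP)f$ gives
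\[
\sigma(N)=\rho(f)\le4\tau\,\rho((I\pm\tP)f)\lesssim\tau h(n).
\]
Subadditivity gives $\sigma(n)\lesssim\tau\sigma(N)$, completing the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth} for $n\ge(2\tau)^{66}$]
Put $u=(2\tau)^9$ and $N=\lfloor(n-1)/(3u)\rfloor$. By \eqref{eq:boundary} and Lemmas~\ref{lem:iid} and~\ref{lem:noise},
\[
\rho_N(a_\pm(Y_0))\lesssim\tau u^{-1/3}\sigma(n)\lesssim h(n).
\]
Lemma~\ref{lem:regen} now gives $\rho_N(T_u)\lesssim h(n)$.

For $1\le x\le N$, apply Proposition~\ref{prop:blocks} to $W=T_u$ with sample size $x$ and $m=\lceil n(x/N)(u\tau^2)^{-3}\rceil$. Its second term is $O((x/N)^{1/3}h(n))$ by Lemma~\ref{lem:noise}. Also $\log(2n/m)\lesssim\log(2\tau)+\log(N/x)$. Using monotonicity and subadditivity as well, we obtain
\begin{equation}\label{eq:blockgrowth}
\rho_x(T_u)\lesssim\min\{1,\ \gamma(xu/n)^{1/3}\}\,h(n)\qquad(0\le x\le n/u).
\end{equation}

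Write $\sum_{t=1}^kf(Y_t)$ as $\lfloor k/u\rfloor$ consecutive shifts of $T_u$ plus a remainder. The expected norm of the remainder is at most
\[
u\sigma(1)\lesssim un^{-1/3}\tau^2h(n)\le n^{-1/6}h(n),
\]
which is within the bound \eqref{eq:growth}.

We bound the sum of the odd-numbered shifts by treating the even-numbered ones as gaps. The other half is handled in the same way. Since $\tP^u=(1-\theta)\Pi+\theta\Lambda^{u/\tau}$ with $\theta=(3/4)^{u/\tau}$, these gaps can be made fresh with probability $1-\theta$. Say that a block has depth $i$ if exactly $i$ blocks precede it in its independent group. Given the coins, the $N_i$ blocks of depth $i$ are independent copies of $T_u$. Moreover, $N_i\le k/u$ and $\E N_i\le\theta^ik/u$. By \eqref{eq:blockgrowth} and concavity, the expected norm of the sum is at most
\[
2\sum_{i\ge0}\E\rho_{N_i}(T_u)\lesssim\Bigl(\min\{1,\gamma(k/n)^{1/3}\}+\gamma\sum_{i\ge1}(\theta^ik/n)^{1/3}\Bigr)h(n).
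\]
As $\gamma\sum_{i\ge1}\theta^{i/3}\lesssim1$, this proves \eqref{eq:growth}.
\end{proof}

\subsection{Reversible chains}
Now assume only that $P$ is reversible. Let $F$ be any function from states to a normed space, and put $h_F(k)=\E\|\sum_{t=1}^kF(Y_t)\|$.

We run several trajectories from $Y_0$, independently given $Y_0$, and call them \emph{legs}. By reversibility, any two legs joined at $Y_0$ form a stationary trajectory. Let $A_k$ and $A_k'$ be the sums of $F$ over steps $1,\dots,k$ of two legs. Define
\[
\alpha(k)=\E\|A_k-A_k'\|,\qquad c(k)=\E\|F(Y_k)-F(Y_0)\|.
\]
The expression $A_k+F(Y_0)+A'_{k-1}$ is a sum over $2k$ consecutive states. Adding $(A_k-A_k')+(F(Y_k')-F(Y_0))$ to it gives $2A_k$. Therefore
\begin{equation}\label{eq:double}
2h_F(k)\le h_F(2k)+\alpha(k)+c(k).
\end{equation}

\begin{lemma}\label{lem:monotone}
For every even $k\le n$, we have $h_F(k)\le14h_F(n)$.
\end{lemma}
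\begin{proof}
Write $H=h_F(n)$. For $k<n$, a third leg of length $n-k-1$ completes each of the first two to a trajectory of $n$ states. Subtracting the two sums gives $\alpha(k)\le2H$. The ends of two legs of length $k/2$ are $k$ steps apart. So for even $k$ with $2\le k\le n$,
\[
c(k)\le\alpha(k/2)+\alpha(k/2-1)\le4H.
\]
Shifting a sum of $n$ terms by one step gives $c(n)\le2H$. If $n$ is odd, then $c(1)\le c(n)+c(n-1)\le6H$, and hence $c(k)\le10H$ for all $k\le n$.

Call $k$ \emph{admissible} if $k$ is even or $n$ is odd. Let $H'$ be the maximum of $h_F(k)$ over admissible $k\le n/2$. For admissible $k\in(n/2,n]$, the number $n-k$ is also admissible, so $h_F(k)\le H+h_F(n-k)\le H+H'$. Inequality \eqref{eq:double} now gives $2H'\le(H+H')+12H$. Thus $H'\le13H$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cuts}
If $F$ is an indicator function minus a constant, then $h_F(k)\lesssim\sqrt{k/n}\,h_F(n)$ for every even $k\le n$.
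\end{lemma}
\begin{proof}
Define $T_k$ as before, with $F$ in place of $f$. Put
\[
\beta(k)=\min_{g,g'}\E|T_k-g(Y_0)-g'(Y_k)|.
\]
Time reversal exchanges $g$ and $g'$, so by convexity the minimum is attained with $g=g'$.

We first bound $\beta(k)$ for $1\le k<n$ using a Riesz product. Linear programming duality gives a function $\chi(Y_0,\dots,Y_k)\in[-1,1]$ such that
\[
\E[\chi\mid Y_0]=\E[\chi\mid Y_k]=0,\qquad\E[\chi T_k]=\beta(k).
\]
Take $M=\lfloor(n-1)/k\rfloor$ consecutive segments of $k$ steps in $Y_1,\dots,Y_n$. Let $\chi_j$ and $T^{(j)}$ be the corresponding shifts of $\chi$ and $T_k$. The product $\Psi=\prod_{j\le M}(1+\mathrm i\chi_j/\sqrt M)$ satisfies $|\Psi|\le\sqrt e$.

For nonempty $B\subseteq[M]$, the expectation $\E[T^{(l)}\prod_{j\in B}\chi_j]$ vanishes unless $B=\{l\}$. Indeed, if $\max B>l$, condition on the trajectory up to the start of segment $\max B$. If $\min B<l$, condition on the trajectory from the end of segment $\min B$ onward. The same argument removes the terms of $\sum_{t=1}^nF(Y_t)$ left over before and after the segments. Consequently,
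\begin{equation}\label{eq:riesz}
\sqrt M\,\beta(k)=\E\Bigl[\operatorname{Im}\Psi\cdot\sum_{t=1}^nF(Y_t)\Bigr]\le\sqrt e\,h_F(n).
\end{equation}

Next take three legs of length $k$, with ends $y_1,y_2,y_3$. Let $L_1,L_2,L_3$ be the values of $T_k$ on these legs, and let $g=g'$ attain $\beta(2k)$. For $i\ne j$, we have $\E|L_i+L_j-g(y_i)-g(y_j)|=\beta(2k)$. Adding the expressions for $\{1,2\}$ and $\{1,3\}$ and subtracting the one for $\{2,3\}$ gives $\E|L_1-g(y_1)|\le\frac32\beta(2k)$. Reversing the first leg gives $\E|L_1-g(Y_0)|\le\frac32\beta(2k)$. The same holds for $L_2$, so
\[
\E|L_1-L_2|\le3\beta(2k).
\]
Observe that
\[
2(L_1-L_2)=2(A_k-A_k')-\bigl(F(y_1)-F(y_2)\bigr),
\]
and that $A_k-A_k'$ is an integer. The left side is therefore odd whenever $F(y_1)\ne F(y_2)$. It follows that $c(2k)\le6\beta(2k)$ and $\alpha(k)\le6\beta(2k)$.

For even $k<n/2$, inequalities \eqref{eq:double} and \eqref{eq:riesz} now give
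\[
h_F(k)\le\tfrac12h_F(2k)+O\bigl(\sqrt{k/n}\bigr)h_F(n).
\]
Iterate until the argument lies in $[n/2,n]$, and then apply Lemma~\ref{lem:monotone}. The error terms form a decreasing geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth} for $n<(2\tau)^{66}$]
In this range the chain is reversible. Lemma~\ref{lem:monotone} gives $h(k)\le14h(n)$. For each $A\subseteq[n]$, Lemma~\ref{lem:cuts} applies to $F(y)=f(y)(A)$. On a tree, summing over \eqref{eq:tree} gives $h(k)\lesssim\sqrt{k/n}\,h(n)$. In general, we sum over the coordinates of $\Phi$ from Lemma~\ref{lem:embed} with $m=1$, and then average over $\Phi$. This gives $h(k)\lesssim\log(2n)\sqrt{k/n}\,h(n)$, and $\log(2n)\lesssim\gamma$ in this range.
\end{proof}

\section{Competitive analysis}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\ge4$. By Theorem~\ref{thm:pathwise} and \eqref{eq:reduce},
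\[
\E[\ALG]\lesssim\E[\OPT]+\sum_{i:\,2\le2^i\le n}h(2^i).
\]
Apply Theorem~\ref{thm:growth}. There are $O(\log(2\gamma))$ indices with $2^i\ge n/\gamma^6$, and each contributes $O(h(n))$. The bounds for the other indices form a geometric series with sum $O(h(n))$. Since $h(n)\le2\E[\OPT]$, we conclude that
\begin{equation}\label{eq:final}
\E[\ALG]\lesssim\log(2\gamma)\,\E[\OPT].
\end{equation}
Substituting the value of $\gamma$ proves both parts.
\end{proof}

\begin{corollary}\label{cor:trees}
Under either hypothesis of Theorem~\ref{thm:main}, \AG\ is $O(1)$-competitive on tree metrics.
\end{corollary}
\begin{proof}
Use \eqref{eq:final} with $\gamma=1$.
\end{proof}

\section{Lower bounds}
\subsection{The instance}
Given a large $\tau$ and $n\ge\tau$, let $b$ be the largest multiple of $4$ with $b^2\le\tau$. For an integer $L$, write $N=2^L$, $M=N^2$, and $G=N^{LM}$. Choose the largest $L$ with $NG\le b$, so that $L=\Theta(\log\log\tau)$. Put $m=\lfloor n/(Nb)\rfloor\ge1$.

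The two instances differ only in the following parameters, where $j\in[L]$:
\[
K=L,\ \ \lambda_j=1\quad\text{(lazy case)},\qquad K=1,\ \ \lambda_j=L-j+3\quad\text{(reversible case)}.
\]
Let $w_j=2^{-j}/\lambda_j$. In both cases, $K\lambda_j\ge L-j$ and $w_{j+1}\le\frac23w_j$.

\paragraph{The metric and the servers.}
The space consists of $m$ \emph{regions}, each a copy of the box $\prod_{i\in[M]}\prod_{j\in[L]}[0,w_j]$. Within a region, the distance is $\min\{\|x-y\|_\infty,N^{-1/2}\}$. Points in different regions are at distance $N^{-1/2}$. Divide every side of every box into $N$ equal parts. This produces $mG$ cells of diameter at most $1/N$. Spread the servers as evenly as possible over the cell centers.

\paragraph{The requests.}
A \emph{regime} $\theta=(g,i,\omega)$ consists of a region $g$, an index $i\in[M]$, and a string $\omega\in\{0,1\}^L$. Let $C_j(\theta)$ be the set of points in region $g$ whose coordinate $(i,l)$ lies in half number $\omega_l$ of its range for every $l\le j$. In regime $\theta$, a request is drawn from the uniform distribution $D_\theta$ on $C_L(\theta)$.

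The hidden state is a regime together with a clock in $\mathbb Z/K\mathbb Z$. At each step the clock advances with probability $K/b$. Whenever it completes a cycle, a new uniform regime is drawn. The uniform distribution is stationary, the chain is lazy, and it is reversible if $K=1$.

In $b^2$ steps, the number of advances is binomial with mean $bK$. It is less than $K$ with probability at most $e^{-b/8}$. Each nontrivial Fourier coefficient of its residue modulo $K$ has modulus at most $e^{-4b/K}$. Both quantities are at most $1/(4K)$, so the mixing time is at most $b^2\le\tau$.

\paragraph{Runs.}
The draws of regimes divide time into \emph{runs}. The regimes of the runs are independent of each other and of the run lengths. A run starts at a given time $t\ge2$ with probability $1/b$, so the expected number of runs is at most $3mN$.

Given that a run starts at time $t$, its length $\ell$ is stochastically at most $K$ plus a sum of $K$ independent exponential variables of mean $b/K$. Hence $\E e^{K\ell/(2b)}\le e^{K/4}2^K\le e^K$, which implies
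\begin{equation}\label{eq:runs}
\E\ell^2\lesssim b^2,\qquad\E(\ell-4b\lambda_j)_+\le2b\,e^{-K\lambda_j}\le2b\,e^{-(L-j)}.
\end{equation}

\subsection{The offline and online costs}
\begin{lemma}\label{lem:offline}
For both instances, $\E[\OPT]\lesssim mb$.
\end{lemma}
\begin{proof}
Let $U_g$ be the uniform distribution on region $g$, and let $O_g$ be the number of requests in it. We transport in four stages:
\[
\sum_t\delta_{r_t}\ \to\ \sum_tD_{\theta_t}\ \to\ \sum_gO_gU_g\ \to\ \frac nm\sum_gU_g\ \to\ S.
\]
For the first and last stages, round all mass to cell centers at cost $O(n/N)$. Given the regimes, the requests are independent. So their cell counts deviate from their conditional means by at most $\sqrt{nmG}$ in expected $\ell_1$-norm. The server counts deviate by at most $mG$. All three quantities are $O(mb)$.

Given the run lengths, the variance of $O_g$ is at most the sum of their squares divided by $m$. Thus $\E|O_g-n/m|\lesssim b\sqrt N$ by \eqref{eq:runs}. The diameter is $N^{-1/2}$, so the third stage also costs $O(mb)$ in expectation.

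For the second stage, let $\varphi$ be $1$-Lipschitz. It is then $1$-Lipschitz for $\|\cdot\|_\infty$ on each region, so $\sum_{i,j}|\partial_{ij}\varphi|\le1$ almost everywhere. For $\theta=(g,i,\omega)$, the averages of $\varphi$ over $C_j(\theta)$ and $C_{j-1}(\theta)$ differ by at most $w_j$ times the average of $|\partial_{ij}\varphi|$ over $C_{j-1}(\theta)$. Since $U_g(C_{j-1}(\theta))=2^{1-j}$, telescoping gives
\[
\int\varphi\,d(D_\theta-U_g)\le\sum_j\frac1{\lambda_j}\int_{C_{j-1}(\theta)}|\partial_{ij}\varphi|\,dU_g.
\]
Let $O_{ij}(x)$ count the times $t$ at which the regime has index $i$ and $x\in C_{j-1}(\theta_t)$. Summing over $t$ and using duality, the second stage costs at most
\[
\sum_g\int\max_{i,j}\frac{O_{ij}(x)}{\lambda_j}\,dU_g(x).
\]
Call a run \emph{repeated} if another run has the same region and index. For $x$ in region $g$, the maximum is at most
\[
4b+\sum_j\ \sum_{\text{runs}}\ind\{x\in C_{j-1}(\theta)\}(\ell-4b\lambda_j)_++\sum_{\text{repeated runs in }g}\ell.
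\]
A uniform regime has $x\in C_{j-1}(\theta)$ with probability $2^{1-j}/m$. By \eqref{eq:runs}, the middle term has expectation $O(b\sum_j(2/e)^{L-j})=O(b)$. Given the run lengths, each run is repeated with probability at most the number of runs divided by $mM$. The expected total length of repeated runs over all regions is therefore at most $3nN/M\lesssim mb$.
\end{proof}

\begin{lemma}\label{lem:online}
Every online algorithm satisfies $\E[\ALG]\gtrsim mb\sum_{L/2\le j\le L}1/\lambda_j$.
\end{lemma}
\begin{proof}
Fix $j\in[L/2,L]$ and put $\delta=w_j/24\le N^{-1/2}$. Consider a time $t$ at which the number of free servers lies in $(mb2^j/32,\ mb2^j/16]$. With probability $1/b$, a run starts at $t$. Given this event, Markov's inequality for the number of clock advances shows that the run lasts at least $b/4$ steps with probability at least $3/4$. Condition on both events and on the history before $t$. The new regime $\theta$ is still uniform, so the expected number of free servers in $C_j(\theta)$ is at most $b/16$.

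Call a request of this run \emph{interior} if each coordinate $(i,l)$ with $l\le j$ is at distance at least $\delta$ from both ends of its half. A request fails to be interior with probability at most
\[
\sum_{l\le j}\frac{4\delta}{w_l}\le\frac{12\delta}{w_j}=\frac12.
\]
So at least $b/8$ of the first $b/4$ requests of the run are interior in expectation. An interior request pays at least $\delta$ unless it receives a server in $C_j(\theta)$. The conditional expected cost of the run is thus at least $\delta b/16$.

Each time $t$ in the chosen range contributes $\Omega(w_j)$, and there are $\Omega(mb2^j)$ such times. Different runs contain different requests, and the ranges for different $j$ are disjoint. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:offline} and~\ref{lem:online}, the ratio is $\Omega(L)$ in the lazy case and $\Omega(\log L)$ in the reversible case. The proof of Lemma~\ref{lem:online} allows the algorithm to know the instance and the current hidden state.
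\end{proof}

\section{Comparison with random-order arrivals}
Stationarity alone does not give a sublogarithmic ratio. Fix $n$ requests, and let the hidden state be an ordering of them. The state emits its first request and then rotates by one position. The uniform distribution is stationary, and the emitted sequence is a uniformly random ordering. The Markovian model therefore contains the random-order model, and its ratio is $\Omega(\log n)$ even on trees \cite{Rag16}.

This chain is not reversible and does not mix. If the requests are at the $n$ points of a uniform metric with one server each, then $h(n)=0$ while $h(k)>0$ for $0<k<n$. Thus \eqref{eq:growth} fails, although Theorem~\ref{thm:pathwise} remains valid.

Two questions remain open. The first is the exact ratio for reversible chains, which lies between $\Omega(\log\log\log n)$ and $O(\log\log n)$. The second is the ratio for chains that mix quickly but are neither lazy nor reversible.

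\end{document}
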